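\documentclass[letterpaper,english,aps,manuscript]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}_{\beta}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title{Hyperbolic heat conduction with an exact second law in Kaluza's
magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Relativistic fluids whose fluxes are linear in the thermodynamic forces can
obey hyperbolic equations, but their usual entropy production is then
non-negative only up to terms of third order in the gradients. This paper
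shows that the second law can be made exact. For every such fluid that
satisfies strict linear conditions of causality and damping, an entropy
current containing finitely many derivatives is constructed. Its divergence is
non-negative on all solutions of the nonlinear equations in a neighborhood of
equilibrium. Heat conduction, both viscosities and the Einstein--Maxwell field
of Kaluza's metric are included. In flat space-time without electromagnetic
field the neighborhood is defined by a bound on the Knudsen number alone. The
result is shown to fail if the metric is prescribed arbitrarily.
\end{abstract}
\maketitle

\section{introduction\label{sec:introduction}}

Dissipative magnetohydrodynamics (MHD) in general relativity has to meet two
requirements: signals must not travel faster than light, and entropy must not
decrease. Linear irreversible thermodynamics (LIT), in which the fluxes are
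linear in the first gradients, meets the second one in the forms given to it
by Eckart and by Landau and Lifshitz. These theories are, however, acausal and
unstable \cite{HL}. One remedy is to leave LIT and treat the fluxes as new
fields \cite{IS}.

Sandoval-Villalbazo, Garc\'ia-Perciante and Garc\'ia-Col\'in \cite{SGG}
proposed to keep LIT and to work in Kaluza's five-dimensional space-time. For
a fluid at rest in constant potentials, their heat equation and entropy
production have the form
\begin{equation}
C_{0}\,\partial_{t}T=\nabla^{2}T-\frac{1}{\tilde c^{2}}\partial_{t}^{2}T,
\qquad
\frac{\kappa}{T^{2}}\Big(|\nabla T|^{2}-\frac{1}{\tilde c^{2}}(\partial_{t}T)^{2}\Big),
\label{old}
\end{equation}
with $C_{0}>0$. The equation is hyperbolic, but the term responsible for this
makes the production indefinite. It is negative on the solution
$T=T_{0}+a\exp(-C_{0}\tilde c^{2}t)$ for arbitrarily small $a\neq0$.
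Consistency with the second law is thus not established by that calculation.

Complete hyperbolic theories of first order have since been found by
Freist\"uhler and Temple \cite{FT} and by Bemfica, Disconzi, Noronha and
Kovtun (BDNK) \cite{BDN,K}. Armas \cite{A} has given causal and stable
versions for arbitrary equations of state. The difficulty with
Eq.\,(\ref{old}) persists in them. Their entropy production is non-negative
only up to terms of third order in the gradients \cite{BDN,K}, and it is
negative on some exact solutions \cite{GAH}. Two partial answers are known.
Bhattacharyya \cite{B} showed how to correct an entropy current order by order
in the gradient expansion, which leaves an uncontrolled remainder at each
order. The closest work is that of Gavassino, Abboud, Speranza and Noronha
\cite{GASN}. They added derivative terms to the entropy and obtained an exact
second law for a list of \emph{linearized} models around uniform equilibrium
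in flat space-time. Their currents were found case by case, and they left open
whether a systematic construction exists.

In this work such a construction is given, and it applies to the
\emph{nonlinear} equations with dynamical gravitational and electromagnetic
fields. The constitutive equations are not modified and no fields are added.
The entropy current is corrected by finitely many terms, after which its
divergence is non-negative near equilibrium with no remainder. The link
between local dissipation inequalities and sums of squares of polynomials,
which is used throughout, is due to Pillai and Willems \cite{PW}. Their
currents in general involve hidden variables. These are avoided here by using
the damping of short waves.

Section \ref{sec:K} sets up the five-dimensional notation.
Section \ref{sec:heat} contains the proof of the second law, a family of
fluids with a hyperbolic heat equation to which it applies, and a
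counterexample for prescribed metrics. The scope of the result is discussed in
Sect.\,\ref{sec:sum}. The three appendices deal with the field equations, with
plane waves and with sums of squares.

\section{kaluza's formalism\label{sec:K}}

The speed of light and Boltzmann's constant are set to one, the signature is
$(-+++)$, and Greek indices are four-dimensional. Under the cylindrical
condition, and with $g_{55}=1$ held fixed, Kaluza's metric and its Hilbert
Lagrangian are
\begin{equation}
\hat g=g_{\mu\nu}dx^{\mu}dx^{\nu}+(dx^{5}+\xi A_{\mu}dx^{\mu})^{2},\qquad
\frac{\hat R}{16\pi G}=\frac{R}{16\pi G}-\frac{F_{\mu\nu}F^{\mu\nu}}{4e^{2}},
\end{equation}
where $F=dA$, $e$ is the electromagnetic coupling and $\xi^{2}=16\pi G/e^{2}$.
The field equations are
\begin{equation}
G^{\mu\nu}=8\pi G\Big[T^{\mu\nu}+\frac{1}{e^{2}}\Big(F^{\mu\lambda}F^{\nu}{}_{\lambda}
-\frac14 g^{\mu\nu}F^{2}\Big)\Big],\qquad
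\nabla_{\nu}F^{\mu\nu}=e^{2}J^{\mu}.\label{field}
\end{equation}

The fluid is described by $\beta^{\mu}=u^{\mu}/T$ and by the ratio $\alpha$ of
the chemical potential to the temperature. They form the five-vector
$\hat\beta=(\beta^{\mu},\xi(\alpha-\beta^{\mu}A_{\mu}))$, for which
\begin{equation}
\tfrac12\mathcal{L}_{\hat\beta}\,\hat g=X_{\mu\nu}dx^{\mu}dx^{\nu}
+\xi V_{\mu}dx^{\mu}(dx^{5}+\xi A_{\nu}dx^{\nu}),
\end{equation}
\begin{equation}
X_{\mu\nu}=\nabla_{(\mu}\beta_{\nu)},\qquad
V_{\mu}=\nabla_{\mu}\alpha+\beta^{\nu}F_{\nu\mu}.
\end{equation}
The fourteen components of $Z=(X,V)$ are the thermodynamic forces, written as
Lie derivatives as in Ref.\,\cite{HLR}. Equilibrium means $Z=0$, that is,
$\hat\beta$ is a Killing vector. Rotating, stratified and magnetized states
are allowed.

Let $h^{\mu\nu}=g^{\mu\nu}+u^{\mu}u^{\nu}$ and let a dot stand for
$u^{\mu}\nabla_{\mu}$. In the rest frame
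\begin{equation}
TX_{00}=\frac{\dot T}{T},\qquad
2TX_{0i}=b_{i}\equiv\dot u_{i}+\frac{\nabla_{i}T}{T},\qquad
TX_{ij}=\sigma_{ij}+\frac{\theta}{3}\delta_{ij},\qquad V_{0}=\dot\alpha,
\end{equation}
where $\sigma$ is the shear and $\theta$ the expansion. We write
$V_{\perp}^{\mu}=h^{\mu\nu}V_{\nu}$.

Two operators will be needed. The Killing operator $\cD$ acts on five-vectors
$\psi=(\psi_{\mu},\psi_{5})$, and the de Donder--Lorenz operator $\cY$ acts on
forces:
\begin{equation}
\cD\psi=\big(\nabla_{(\mu}\psi_{\nu)},\nabla_{\mu}\psi_{5}\big),\qquad
\cY Z=\big(2\nabla^{\lambda}X_{\lambda\mu}-\nabla_{\mu}X^{\lambda}{}_{\lambda},
\nabla^{\lambda}V_{\lambda}\big).
\end{equation}

\section{heat conduction and the second law\label{sec:heat}}

The balance equations are
\begin{equation}
\nabla_{\mu}T^{\mu\nu}=F^{\nu\lambda}J_{\lambda},\qquad\nabla_{\mu}J^{\mu}=0,
\label{bal}
\end{equation}
with $T^{\mu\nu}=\rho u^{\mu}u^{\nu}+ph^{\mu\nu}+\Pi^{\mu\nu}$ and
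$J^{\mu}=nu^{\mu}+\Upsilon^{\mu}$. The enthalpy $w=\rho+p$ is positive and
$dp=w\,dT/T+nT\,d\alpha$. The equilibrium entropy density is assumed to have a
negative definite Hessian in $(\rho,n)$. The speed of sound, given by
$c_{s}^{2}=p_{\rho}+np_{n}/w$ in terms of the derivatives of $p(\rho,n)$, is
assumed to lie in $(0,1)$.

The most general isotropic, parity even fluxes linear in $Z$ are
\begin{equation}
\begin{gathered}
\Pi^{\mu\nu}=\mathcal{A}u^{\mu}u^{\nu}+\mathcal{P}h^{\mu\nu}
+2u^{(\mu}q^{\nu)}-2\eta\sigma^{\mu\nu},\qquad
\Upsilon^{\mu}=\mathcal{N}u^{\mu}+j^{\mu},\\
q^{\mu}=q_{1}b^{\mu}+q_{2}V_{\perp}^{\mu},\qquad
j^{\mu}=j_{1}b^{\mu}+j_{2}V_{\perp}^{\mu},
\end{gathered}\label{const}
\end{equation}
where $\mathcal{A},\mathcal{P},\mathcal{N}$ are linear combinations of
$\dot T,\dot\alpha,\theta$. All coefficients are smooth functions of the state
$(T,\alpha)$, which ranges over a compact set $\cK$ with $T>0$. This is the
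BDNK class \cite{BDN,K}.

The perfect fluid part of Eq.\,(\ref{bal}) is algebraic in $Z$ and will be
called $\cE_{0}Z$. Its components are
\begin{equation}
\dot\rho+w\theta,\qquad wb^{\mu}+nTV_{\perp}^{\mu},\qquad\dot n+n\theta.
\label{euler}
\end{equation}
Let $\cE_{1}Z$ be the part of
$(\nabla_{\mu}\Pi^{\mu\nu},\nabla_{\mu}\Upsilon^{\mu})$ in which the
derivative falls on $Z$, and put $\cE=\cE_{0}+\cE_{1}$. Perturbations
$\psi=(\delta\beta_{\mu},\delta\alpha)$ of a uniform state, in flat space-time
with $F=0$, obey $\cM\psi=0$ with $\cM=\cE\cD$. For modes
$\exp(zt+\ii\bk\cdot\mathbf{x})$ one has $\det\cM\propto P_{L}P_{T}^{2}$, where
$P_{T}=q_{1}z^{2}+wz+\eta\bk^{2}$ and $P_{L}(z,\bk^{2})$ is the determinant of
the three longitudinal equations. Let $P$ be $P_{L}P_{T}$, normalized to be
monic in $z$.

The following conditions are assumed at every state in $\cK$.

\begin{enumerate}
\item[(H1)] \emph{Positive transport coefficients.} When the expressions
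(\ref{euler}) vanish, the quadratic form
\begin{equation}
Q(Z)=-\Pi^{\mu\nu}X_{\mu\nu}-\Upsilon^{\mu}V_{\mu}
\end{equation}
reduces to
$(2\eta\sigma_{\mu\nu}\sigma^{\mu\nu}+\zeta\theta^{2})/T+\lambda V_{\perp}^{2}$.
This defines the bulk viscosity $\zeta$ and the conductivity $\lambda$. We
require $\eta,\zeta,\lambda>0$. For $n\neq0$ the thermal conductivity is
$\kappa=\lambda w^{2}/(nT)^{2}$.

\item[(H2)] \emph{Causality.} $P$ has degree eight, with principal part
$\prod_{l=1}^{4}(z^{2}+v_{l}^{2}\bk^{2})$ and four distinct speeds $0<v_{l}<1$.
In particular $q_{1}>\eta$.

\item[(H3)] \emph{Stability.} For real $\bk$ all roots of $P$ have $\re z<0$,
except for $z=0$ at $\bk=0$. Their real parts have negative limits as
$|\bk|\to\infty$.

\item[(H4)] \emph{Absorption of light at high frequency.}
$\lambda_{\infty}\equiv j_{1}q_{2}/(q_{1}-\eta)-j_{2}>0$.
\end{enumerate}

These conditions involve only the linear theory. It is shown in
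Sect.\,\ref{sub:heat} that they can be met for any equation of state as above
and any positive $\eta,\zeta,\lambda$.

Hyperbolicity follows from (H2) in the usual way. In harmonic coordinates and
the Lorenz gauge, the principal symbol of Eqs.\,(\ref{field}) and (\ref{bal})
is block triangular. Its diagonal blocks are the wave operator and the
principal part of $\cM$, which do not depend on the gradients. The
characteristics are the light cone and four distinct cones inside it. Each has
constant multiplicity and as many independent polarizations as its
multiplicity. The reduced nonlinear system is therefore causal and has a
smooth symmetrizer, so its Cauchy problem is locally well posed \cite{Tay}.
The same holds for Eq.\,(\ref{bal}) alone in given fields.

\subsection{Entropy production\label{sub:ent}}

By Eq.\,(\ref{bal}), the entropy current of LIT satisfies
\begin{equation}
S_{0}^{\mu}=p\beta^{\mu}-T^{\mu\nu}\beta_{\nu}-\alpha J^{\mu},\qquad
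\nabla_{\mu}S_{0}^{\mu}=Q(Z).\label{S0}
\end{equation}
The equations are of second order, so $Z$ can be chosen freely at a point. If
only $b^{\mu}$ is nonzero there, then $Q=-q_{1}b^{2}/T<0$. Thus $S_{0}^{\mu}$
violates the second law arbitrarily close to equilibrium, as in
Eq.\,(\ref{old}).

A \emph{correction} will mean a covariant, gauge invariant vector $W^{\mu}$
which is quadratic in $Z$ and finitely many of its derivatives, with
coefficients that are smooth functions of the fields and finitely many of
their derivatives. Adding it to $S_{0}^{\mu}$ changes neither the entropy of
equilibrium states nor the entropy production at second order in the
gradients.

Tensors are measured at each point with the positive metric
$g^{\mu\nu}+2u^{\mu}u^{\nu}$, in fixed microscopic units, and
$\|f\|_{l}^{2}=\sum_{i\le l}|\nabla^{i}f|^{2}$. No integration is implied. For
an integer $N$ we define the local Knudsen number
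\begin{equation}
\mathrm{Kn}=\|\nabla u\|_{N+1}+\|\nabla T\|_{N+1}+\|\nabla\alpha\|_{N+1}
+\|F\|_{N+1}+\|\mathrm{Riem}\|_{N+1}.
\end{equation}
Three systems are considered, each with its own small parameter.

\begin{enumerate}
\item[(I)] Equation (\ref{bal}) with both field equations (\ref{field}):
\[
\epsilon=\mathrm{Kn}+G+e^{2}+Ge^{-2}\|F\|_{N}+(G^{-1}+e^{-2})\|X\|_{N}.
\]
\item[(II)] Equation (\ref{bal}) with Maxwell's equations in flat space-time:
\[
\epsilon=\mathrm{Kn}+e^{2}+e^{-2}(\|X\|_{N}+\|F\|_{1}).
\]
\item[(III)] Equation (\ref{bal}) in flat space-time with $F=0$:
$\epsilon=\mathrm{Kn}$.
\end{enumerate}

\medskip\noindent\textbf{Theorem.} \emph{Assume (H1)--(H4). For each of the
three systems there are an integer $N$, constants $c,\epsilon_{0}>0$ and a
correction $W^{\mu}$ such that every smooth solution satisfies}
\begin{equation}
\nabla_{\mu}\big(S_{0}^{\mu}+W^{\mu}\big)\;\ge\;c\,\|Z\|_{N}^{2}\label{main}
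\end{equation}
\emph{at every point where $(T,\alpha)\in\cK$ and $\epsilon\le\epsilon_{0}$.
The numbers $N,c,\epsilon_{0}$ depend only on $\cK$ and on the constitutive
functions, and not on $G$ or $e$. For system (III), (H4) is not needed.}
\medskip

The idea of the proof is as follows. All short waves are damped, and this will
imply that, up to a divergence, the $l$-th derivative of $Z$ is at most
$\Lambda^{l}$ times $Z$ for a fixed $\Lambda$. Only a bounded set of
frequencies and wave vectors then remains. On that set, positivity can be
expressed through squares of polynomials, which are local quantities. We treat
system (I) first.

\subsubsection*{Inequalities up to a divergence}

For the moment $N$ is any large even integer. For two expressions quadratic in
$Z$ we write $B_{1}\preceq B_{2}$ if there are a correction $W^{\mu}$ and a
constant $C_{N}$, the latter independent of $G$ and $e$, such that
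\begin{equation}
B_{1}\le B_{2}+\nabla_{\mu}W^{\mu}+C_{N}\,\epsilon\,\|Z\|_{N}^{2}\label{prec}
\end{equation}
on all solutions, wherever $(T,\alpha)\in\cK$ and $\epsilon\le1$. We write
$B_{1}\simeq B_{2}$ if this holds in both directions. Such inequalities may be
added, chained and multiplied by positive constants. The constants $c$, $C$,
$K$ and $\Lambda$ below are positive and \emph{independent of $N$}. The first
three may change from line to line.

A differential operator or a quadratic form in $Z$ is called \emph{standard}
if its coefficients are built from $g$, $u$ and smooth functions of the state.
Its \emph{symbol} is obtained by freezing the coefficients in the rest frame
and inserting a complex plane wave $\exp(\ii\omega t+\ii\bk\cdot\mathbf{x})$.
The symbol of a form is a Hermitian matrix polynomial in $k=(\omega,\bk)$, and
a scalar symbol stands for a multiple of the identity. We put
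\begin{equation}
|k|^{2}=\omega^{2}+\bk^{2},\qquad\kk^{2}=1+|k|^{2},\qquad
\chi=\omega^{2}-\bk^{2},\qquad\Omega=\omega/T .
\end{equation}
Thus $|\nabla^{l}Z|^{2}$ has symbol $|k|^{2l}$, the form $|\cY Z|^{2}$ has
symbol $\cY^{*}\cY$, and $\Box$ has symbol $\chi$.

Appendix \ref{app:sos} shows that standard forms with the same symbol are
equivalent under $\simeq$. It also shows that $0\preceq B$ if the symbol of $B$
is a \emph{sum of squares}, that is, of the form $L^{*}L$ with $L$ a
rectangular matrix polynomial. We may therefore calculate with symbols,
provided their degree does not exceed $2N$.

Let $O_{l}$ denote an expression linear in $Z$ whose $i$-th derivative is
bounded by $C_{N}\epsilon\|Z\|_{l+i}$ for $l+i\le N$. The dynamics enters
through three relations:
\begin{align}
\cE Z&=O_{0},\label{R1}\\
\cR Z\equiv\Box Z-\cD\cY Z&=O_{1},\label{R2}\\
\Omega^{2l}Q&\simeq0\qquad(2\le l\le N).\label{R3}
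\end{align}
The first is Eq.\,(\ref{bal}), since the omitted terms are $Z$ times $F$ or
$Z$ times the gradient of a coefficient. The other two are derived from the
field equations in Appendix \ref{app:field}. Equation (\ref{R3}) is the energy
balance of the radiation absorbed by the fluid.

Appendix \ref{app:waves} shows that $Q$ is positive on every nonzero complex
amplitude $Z$ which, for a real $k$, satisfies one of the following:
\begin{align}
&\cE(k)Z=0,\quad\cR(k)Z=0;\label{Wa}\\
&\cE_{1}(k)Z=0,\quad\cY(k)Z=0,\quad\omega^{2}=\bk^{2}\neq0.\label{Wb}
\end{align}

\subsubsection*{Damping of the fluid waves}

Put $Y=\cY Z$. Commuting covariant derivatives or differentiating a
coefficient lowers the order and produces a factor $\epsilon$. Hence
Eqs.\,(\ref{R1}) and (\ref{R2}) give
\begin{equation}
\cM Y=\cE\,\Box Z+O_{2}=\Box\,\cE Z+O_{2}=O_{2}.\label{MY}
\end{equation}
The five-vector $Y$ thus obeys the equations of the fluid alone, with no
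radiative source at leading order.

The matrix $P\cM^{-1}$ is a polynomial. Indeed, the scalars $\psi_{0}$,
$\psi_{5}$ and $\partial^{i}\psi_{i}$ obey a closed system with determinant
$P_{L}$, to which Cramer's rule applies, and the spatial rows of $\cM\psi$ are
a multiple of $P_{T}\psi_{i}$ plus derivatives of these scalars. The degree of
$P\cM^{-1}$ is six, because the principal part of $\cM$ has nonzero
determinant. Applying the corresponding operator to Eq.\,(\ref{MY}) yields
$PY=O_{8}$.

We now use Leray's multiplier $P'Y$, with $P'=\partial P/\partial z$
\cite{Ler}. Differentiating $PY=O_{8}$ and contracting with the same
derivative of $P'Y$ gives
\begin{equation}
\Omega^{2l}|k|^{2i}\re\big(P\overline{P'}\big)\,\cY^{*}\cY\simeq0
\qquad(l+i+8\le N).\label{leray}
\end{equation}
If $z_{1},\dots,z_{8}$ are the roots of $P$, then at $z=\ii\omega$
\begin{equation}
\re\big(P\overline{P'}\big)=\sum_{a}(-\re z_{a})\prod_{a'\ne a}|\ii\omega-z_{a'}|^{2}.
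\end{equation}
This is a polynomial of degree seven in $\omega^{2}$ and $\bk^{2}$. Its leading
form is $\sum_{a}\gamma_{a}\prod_{a'\ne a}(\omega-v_{a'}|\bk|)^{2}$, where the
$v_{a}$ are the eight signed speeds and $\gamma_{a}=-\lim\re z_{a}$. By (H2) and
(H3) this form is positive for $k\ne0$.

P\'olya's theorem \cite{HLP} states that a form in $x,y$ which is positive for
$x,y\ge0$, $x+y>0$, has positive coefficients after multiplication by a large
power of $x+y$. By compactness one power serves for all of $\cK$. Hence, for
some $m\ge7$,
\[
|k|^{2m-14}\re\big(P\overline{P'}\big)-c\kk^{2m}+C\kk^{2m-2}
\]
has non-negative coefficients in $\omega^{2},\bk^{2}$ and is a sum of squares.
Together with Eq.\,(\ref{leray}) this gives a constant $K$, independent of $l$
and $i$, such that
\begin{equation}
\Omega^{2l}\kk^{2i}\,\cY^{*}\cY\preceq K\,\Omega^{2l}\kk^{2i-2}\,\cY^{*}\cY
\qquad(i\ge m,\;l+i+1\le N).\label{Yest}
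\end{equation}

\subsubsection*{Damping of the radiation}

Equation (\ref{Yest}) says nothing about gravitational and electromagnetic
waves, for which $Y=0$. Since $Q$ is positive on the amplitudes (\ref{Wb}),
compactness gives a constant $C$ for which
$Q+C(\cY^{*}\cY+\cE_{1}^{*}\cE_{1})$ is positive definite on the sphere
$\omega=1$, $\bk^{2}=1$. By Eq.\,(\ref{sphere}), at $\omega=1$ this matrix
equals $c+\Sigma+(1-\bk^{2})H$, with $\Sigma$ a sum of squares and $H$ a matrix
polynomial.

Replace $\bk$ by $\bk/\omega$ and multiply by $\Omega^{2M}$, where $M>m$ is
large enough to clear the denominators. Since $2\omega^{2}=|k|^{2}+\chi$, the
result can be written as
\begin{equation}
c|k|^{2M}+\Sigma=\Omega^{2M}Q+CT^{-2}\Omega^{2M-2}\big(\cY^{*}\cY+\cE_{1}^{*}\cE_{1}\big)+\chi H,
\label{hom}
\end{equation}
with a new sum of squares $\Sigma$ and a new $H$, homogeneous of degree $2M-2$.

The first term on the right is removed by Eq.\,(\ref{R3}). By
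Eq.\,(\ref{R1}), $\cE_{1}$ may be replaced by $-\cE_{0}$, so the term containing
it is $\preceq C\kk^{2M-2}$. The term $\chi H$ is the symbol of an expression
bilinear in $\nabla^{M}Z$ and $\nabla^{M-2}\Box Z$. Equation (\ref{R2}) and the
Cauchy--Schwarz inequality therefore give
\[
\chi H\preceq\tfrac12c|k|^{2M}+C|k|^{2M-2}\cY^{*}\cY .
\]
Finally, Eq.\,(\ref{Yest}) shows that
$|k|^{2M-2}\cY^{*}\cY\preceq C\kk^{2M-2}$. Each of these steps holds with the
same constants after multiplication by $\Omega^{2l}$. We conclude that
\begin{equation}
\Omega^{2l}\kk^{2M}\preceq K\,\Omega^{2l}\kk^{2M-2}\qquad(l+M\le N).\label{Zest}
\end{equation}

\subsubsection*{A bound for all derivatives}

For large $C$ the polynomial $(1+x)^{M}-2K(1+x)^{M-1}+C$ is non-negative on
$x\ge0$. It is then of the form $s_{0}(x)+xs_{1}(x)$ with $s_{0},s_{1}$ sums of
squares. Setting $x=|k|^{2}$ gives $2K\kk^{2M-2}\preceq\kk^{2M}+C$, and
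Eq.\,(\ref{Zest}) with $l=0$ then implies $\kk^{2M}\preceq C$.

For $l\ge1$ the right side of Eq.\,(\ref{Zest}) is
$\preceq C\,\Omega^{2l-2}\kk^{2M}$, so that inequality can be iterated down to
$l=0$. Equation (\ref{Yest}) with $l=0$ can be iterated in $i$. The two
iterations give
\begin{equation}
\omega^{2l}\preceq C^{l},\qquad|k|^{2l-2}\cY^{*}\cY\preceq C^{l}
\qquad(1\le l\le N).\label{iter}
\end{equation}

Let $l\geq2$ be even. The binary form $2^{l}(x^{l}+y^{l})-(x-y)^{l}$ is
non-negative, hence a sum of squares. With $x=2\omega^{2}$ and $y=\chi$ this
gives $|k|^{2l}\preceq4^{l}\omega^{2l}+2^{l}\chi^{l}$. By Eq.\,(\ref{R2}), and
because $|k|^{4}-\chi^{2}=4\omega^{2}\bk^{2}$ is a sum of squares,
\[
\chi^{l}\simeq\chi^{l-2}(\cD\cY)^{*}(\cD\cY)\preceq C|k|^{2l-2}\cY^{*}\cY .
\]
Equation (\ref{iter}) now yields $|k|^{2l}\preceq C^{l}$. Odd values of $l$ are
covered by $2|k|^{2l}\preceq|k|^{2l+2}+|k|^{2l-2}$, since $N$ is even. By the
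binomial theorem there is a $\Lambda\ge1$, independent of $N$, such that
\begin{equation}
\kk^{2l}\preceq\Lambda^{2l}\qquad(0\le l\le N).\label{band}
\end{equation}

\subsubsection*{Bounded frequencies}

Put $\varrho=|k|^{2}/(2\Lambda)^{2}$. Since $Q$ is positive on the amplitudes
(\ref{Wa}), the matrix $Q+C(\cE^{*}\cE+\cR^{*}\cR)$ is positive definite on the
ball $\varrho\le1$ for large $C$. By Eq.\,(\ref{ball}),
\begin{equation}
Q+C(\cE^{*}\cE+\cR^{*}\cR)=c_{1}+\Sigma_{0}+(1-\varrho)\Sigma_{1},
\end{equation}
where $c_{1}>0$ and $\Sigma_{0},\Sigma_{1}$ are sums of squares of degree at
most $2d$, with $d$ even. None of these objects depends on $N$. The left side
is $\simeq Q$ by Eqs.\,(\ref{R1}) and (\ref{R2}).

The last term is handled by a perturbation of high degree, in the spirit of
Lasserre and Netzer \cite{LN}. For even $r$ the polynomial
$1-\varrho+\varrho^{r}$ is positive for all real $\varrho$, so it is a sum of
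squares. Taking $N=r+d$ we obtain $c_{1}\preceq Q+\varrho^{r}\Sigma_{1}$. On
the other hand, Eq.\,(\ref{band}) gives
\begin{equation}
\varrho^{r}\Sigma_{1}\preceq C(2\Lambda)^{-2r}\kk^{2r+2d}\preceq C\Lambda^{2d}\,4^{-r}.
\end{equation}
We choose $r\ge M$ so large that the last number is below $c_{1}/2$. This fixes
$N$ and gives $c_{1}/2\preceq Q$. Using Eq.\,(\ref{band}) once more,
\begin{equation}
\tfrac12c_{1}\Lambda^{-2N}\|Z\|_{N}^{2}\preceq Q .
\end{equation}
By Eqs.\,(\ref{S0}) and (\ref{prec}), this means that for some correction
$W^{\mu}$
\[
\nabla_{\mu}(S_{0}^{\mu}+W^{\mu})\ge
\big(\tfrac12c_{1}\Lambda^{-2N}-C_{N}\epsilon\big)\|Z\|_{N}^{2}.
\]
Equation (\ref{main}) follows for system (I) by taking $\epsilon_{0}$ small.

\subsubsection*{Flat space-time}

For systems (II) and (III), Eqs.\,(\ref{R1}) and (\ref{R2}) still hold. Only
the use of Eq.\,(\ref{R3}) in Eq.\,(\ref{hom}) has to be replaced. There is now
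an additional exact relation $\cC Z=0$, homogeneous of second order. It states
that the linearized Riemann tensor of $X$ vanishes and, for system (III), also
that $\nabla(dV)=0$. We add a large multiple of $\cC^{*}\cC$ to the matrix on
the sphere. The new term in Eq.\,(\ref{hom}) is $\simeq0$.

For $k\ne0$, the equation $\cC(k)Z=0$ implies
$X_{\mu\nu}=\ii k_{(\mu}\psi_{\nu)}$, as one sees in a basis of covectors whose
first element is $k$. If also $\cE_{1}(k)Z=0$, then $k_{\mu}\Pi^{\mu\nu}=0$, and
$Q$ coincides with $Q_{e}=-\Upsilon^{\mu}V_{\mu}$. For system (II) we may thus
use $Q_{e}$ in place of $Q$ in Eq.\,(\ref{hom}). That term is bounded by
Eq.\,(\ref{R3e}), and a small choice of $\delta$ there leads again to
Eq.\,(\ref{Zest}).

For system (III), $\cC(k)Z=0$ implies $Z=\cD(k)\psi$. On the light cone
$\cE_{1}\cD$ is invertible by (H2), so the matrix on the sphere is positive
definite without the term $Q$, which we omit. We also add $C\cC^{*}\cC$ to the
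matrix on the ball. Since $\cM(k)$ is invertible for real $k\ne0$, positivity
of $Q$ is then needed only at $k=0$, where it is (H1). This completes the
proof.

\subsection{Heat equation\label{sub:heat}}

We now exhibit constitutive equations that satisfy (H1)--(H4), for a given
equation of state and given positive $\eta,\zeta,\lambda$. They are arranged so
that a telegrapher factor splits off from $P_{L}$. Factorizations of this kind,
with the same shifted bulk viscosity as in Eq.\,(\ref{Gamma}), were obtained by
Armas \cite{A}. The purpose here is to check the strict conditions that the
theorem requires.

With two constant times $\tau,\tau'$ and with $\nu=\lambda p_{n}/c_{s}^{2}$,
let
\begin{equation}
\begin{gathered}
p_{\rho}\mathcal{A}+p_{n}\mathcal{N}=\tau(\dot p+wc_{s}^{2}\theta),\qquad
\mathcal{N}-\frac{n}{w}\mathcal{A}=\tau'\Big(\dot n-\frac{n}{w}\dot\rho\Big),\\
\mathcal{P}=\tau(\dot p+wc_{s}^{2}\theta)-\zeta\theta
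-\nu\Big(\dot\alpha+\frac{p_{n}}{T}\theta\Big),\\
q^{\mu}=\tau(wb^{\mu}+nTV_{\perp}^{\mu})+\nu V_{\perp}^{\mu},\qquad
j^{\mu}=\frac{n}{w}q^{\mu}-\lambda V_{\perp}^{\mu}.
\end{gathered}\label{frame}
\end{equation}
The first line determines $\mathcal{A}$ and $\mathcal{N}$, since its
determinant is $c_{s}^{2}$. When the expressions (\ref{euler}) vanish, the
Maxwell relation $w\alpha_{\rho}+n\alpha_{n}=p_{n}/T$ gives
$\dot\alpha=-p_{n}\theta/T$. Then $\mathcal{A}=\mathcal{N}=0$,
$\mathcal{P}=-\zeta\theta$, and $q^{\mu}$ drops out of $Q$. Hence (H1) holds
with the prescribed coefficients.

We linearize around a uniform state and use the variables $\delta p$, the
velocity $\mathbf{v}$, and $s=\delta n-n\,\delta\rho/w$. Write
$\delta\alpha=\alpha_{s}s+\alpha_{p}\delta p$. At $\delta p=0$ one has
$\delta n\,\delta\alpha-\delta\rho\,\delta(1/T)=s\,\delta\alpha$, so concavity
of the entropy gives $\alpha_{s}>0$. The charge balance minus $n/w$ times the
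energy balance is
\begin{equation}
\tau'\partial_{t}^{2}s+\partial_{t}s=D_{T}\nabla^{2}s+\lambda\alpha_{p}\nabla^{2}\delta p,
\qquad D_{T}=\lambda\alpha_{s}.\label{s}
\end{equation}
In the other equations the terms in $\delta\alpha$ cancel by the choice of
$\nu$. With $f=\partial_{t}\delta p+wc_{s}^{2}\theta$ and
$\mathbf{f}=w\partial_{t}\mathbf{v}+\nabla\delta p$, they read
\begin{equation}
\begin{gathered}
f+\tau(\partial_{t}f+c_{s}^{2}\nabla\cdot\mathbf{f})=0,\qquad
\mathbf{f}+\tau(\partial_{t}\mathbf{f}+\nabla f)=\eta\nabla^{2}\mathbf{v}+(w\Gamma-\eta)\nabla\theta,\\
w\Gamma=\zeta+\frac43\eta+\frac{\lambda p_{n}^{2}}{Tc_{s}^{2}}.
\end{gathered}\label{Gamma}
\end{equation}
These equations do not contain $s$, so one may set $\delta p=0$ and
$\mathbf{v}=0$. For $n\neq0$ the variable $s$ is then proportional to
$\delta T$, and Eq.\,(\ref{s}) becomes the hyperbolic heat equation
\begin{equation}
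\tau'\frac{\partial^{2}T}{\partial t^{2}}+\frac{\partial T}{\partial t}=D_{T}\nabla^{2}T .
\label{heat}
\end{equation}

The polynomial $P$ is proportional to the product of
$\tau'z^{2}+z+D_{T}\bk^{2}$, of $\tau z^{2}+z+\eta\bk^{2}/w$, and of the
acoustic factor
\begin{equation}
x^{4}+2x^{3}+(1+By)x^{2}+Byx+c_{s}^{2}y\big[1+(c_{s}^{2}-\gamma)y\big],
\end{equation}
where $x=\tau z$, $y=\tau^{2}\bk^{2}$, $\gamma=\Gamma/\tau$ and
$B=2c_{s}^{2}+\gamma$. For $\gamma<c_{s}^{2}$ and $y>0$ the coefficients $a_{i}$
of $x^{i}$ are positive. The remaining Routh--Hurwitz condition also holds:
\[
a_{3}a_{2}a_{1}-a_{1}^{2}-a_{3}^{2}a_{0}=2\gamma y+\gamma(\gamma+8c_{s}^{2})y^{2}>0 .
\]
At $y=0$ the factor is $x^{2}(x+1)^{2}$. Its two squared speeds are distinct,
\begin{equation}
v_{\pm}^{2}=c_{s}^{2}+\frac{\gamma}{2}\pm\sqrt{2c_{s}^{2}\gamma+\frac{\gamma^{2}}{4}} .
\end{equation}
Its part of total degree three in $(z,\bk)$ is half the $x$ derivative of its
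principal part, so $\re z\to-1/(2\tau)$ at large $\bk$. The two quadratic
factors are stable, with limits $-1/(2\tau')$ and $-1/(2\tau)$. This proves (H3).

Condition (H2) holds if $D_{T}/\tau'<\eta/(w\tau)<v_{-}^{2}$ and $v_{+}<1$. For
(H4) one finds
\begin{equation}
\lambda_{\infty}=\lambda+\frac{\eta\,(\tau n^{2}T+n\nu)}{w(\tau w-\eta)} .
\end{equation}
As $\tau\to\infty$, the speeds $v_{\pm}$ tend to $c_{s}$ and $\lambda_{\infty}$
tends to $\lambda+\eta n^{2}T/w^{2}$, uniformly on $\cK$. All conditions are
therefore met by taking first $\tau$ and then $\tau'$ large. The nonlinear
fluid defined by Eq.\,(\ref{frame}) is causal, has Eq.\,(\ref{heat}) as its
heat equation, and obeys the second law (\ref{main}).

\subsection{The role of the field equations}

One might expect the second law to be a property of the fluid alone, valid in
any metric. This is not so. \emph{Assume (H1) and (H2), and let the metric be
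prescribed freely. Then there is no correction $W^{\mu}$ for which
$\nabla_{\mu}(S_{0}^{\mu}+W^{\mu})\ge0$ on all solutions of Eq.\,(\ref{bal})
with small $\mathrm{Kn}$, whatever the value of $N$.}

To see this, take $F=0$ and perturb the flat metric on a periodic box by
\begin{equation}
g_{ty}=a\,t\cos k_{1}x,\qquad g_{xy}=a\,t\,\frac{w}{\eta k_{1}}\sin k_{1}x .
\end{equation}
If $\beta=\partial_{t}/T_{0}$ and $\alpha$ is constant, the only forces at first
order in $a$ are
\begin{equation}
b_{y}=a\cos k_{1}x,\qquad\sigma_{xy}=\frac{a\,w}{2\eta k_{1}}\sin k_{1}x.
\label{forced}
\end{equation}
They satisfy the one nontrivial linearized equation,
$wb_{y}+q_{1}\partial_{t}b_{y}=2\eta\,\partial_{x}\sigma_{xy}$.

By well-posedness, the exact solution with the Cauchy data of these fields
exists on $0\le t\le1$ for small $a$ and depends smoothly on $a$. Its Knudsen
number is $O(a)$, and its forces are given by Eq.\,(\ref{forced}) up to
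$O(a^{2})$. At order $a^{2}$ any correction $W^{\mu}$ is then periodic and
independent of $t$, so its divergence has zero spatial mean. The mean entropy
production is
\begin{equation}
\frac{a^{2}}{2T_{0}}\Big(\frac{w^{2}}{\eta k_{1}^{2}}-q_{1}\Big)+O(a^{3}),
\end{equation}
which is negative for $k_{1}^{2}>w^{2}/(\eta q_{1})$ and small $a\neq0$. A
related loss of positivity is known for the correlation functions of BDNK
diffusion \cite{JK}.

\section{summary and discussion\label{sec:sum}}

The main result of this paper is Eq.\,(\ref{main}). It shows that fluxes linear
in the forces, hyperbolic equations and an exact local second law are
compatible for a viscous, heat conducting, charged fluid in Kaluza's
space-time. Reference \cite{SGG} aimed at this combination for the heat
equation of a fluid at rest. Here it is obtained for the full nonlinear system.
In contrast with Refs.\,\cite{BDN,K,B}, no term is discarded. In contrast with
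Ref.\,\cite{GASN}, the equations are not linearized, the equilibrium need not
be uniform, and one construction covers all fluids that satisfy (H1)--(H4).
Within its range of validity, the entropy production vanishes only where the
thermodynamic forces do.

The result has limitations. It is a statement near equilibrium, and $N$ and
$\epsilon_{0}$ come from compactness arguments and have not been computed. The
current is not unique, and we have not shown that the associated information
current is timelike, as it is in the examples of Ref.\,\cite{GASN}. The strict
hypotheses exclude $\zeta=0$, and they exclude vanishing, coincident or luminal
characteristic speeds of the fluid.

When the fields are dynamical, their couplings must be weak on the microscopic
scale, and $X$ must be small compared with them. Physically, the flow has to
deform more slowly than the fluid absorbs radiation. For light the absorption
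rate is set by the conductivity. For gravitational waves it is $16\pi G\eta$
\cite{Haw}, so that for ordinary matter the neighborhood covered in system (I)
is very narrow. We do not know whether this restriction can be removed. It is
absent in system (III), the usual special relativistic BDNK theory, where only
the Knudsen number has to be small.

\appendix

\section{consequences of the field equations\label{app:field}}

The Lie derivatives along $\beta$ of the basic fields are
\begin{equation}
\Lie g=2X,\qquad\Lie F=dV,\qquad\Lie T=\frac{\dot T}{T},\qquad
\Lie\alpha=\beta^{\mu}V_{\mu},\qquad\Lie\beta=0 .
\end{equation}
All of them are linear in $Z$. The usual variation formulas give
\begin{align}
\Lie R_{\mu\nu}&=-\Box X_{\mu\nu}+\nabla_{(\mu}Y_{\nu)}+\mathrm{Riem}*X,\\
\Lie\nabla^{\nu}F_{\nu\mu}&=\Box V_{\mu}-\nabla_{\mu}Y_{5}
+\mathrm{Riem}*V+F*\nabla X+\nabla F*X,
\end{align}
where $Y=\cY Z$ and $*$ denotes contractions. By Eq.\,(\ref{field}), the left
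sides are linear in $Z$ and $\nabla Z$, with coefficients that carry a factor
$G$, $GF/e^{2}$ or $e^{2}$. They are thus $O_{1}$. The first left side vanishes
in flat space-time, and the second one vanishes when $F=0$. This proves
Eq.\,(\ref{R2}) for all three systems.

Equation (\ref{R3}) is an identity of the canonical energy type \cite{Fr}.
Choose local coordinates with $\beta=\partial_{t}$ and a gauge with
$A_{t}=\alpha$. Then $\varphi=(g/2,A)$ satisfies $\partial_{t}\varphi=Z$, and
$T=(-g_{tt})^{-1/2}$. Let $\mathbf{E}(\varphi)$ be the Euler--Lagrange
expression of
\begin{equation}
\sqrt{-g}\,\Big[\frac{R}{16\pi G}-\frac{F^{2}}{4e^{2}}+p(T,\alpha)\Big].\label{lag}
\end{equation}
The variation of the last term produces the perfect fluid stress tensor and
current. Hence Eq.\,(\ref{field}) is
\begin{equation}
\mathbf{E}(\varphi)+\sqrt{-g}\,(\Pi,\Upsilon)=0.\label{EL}
\end{equation}

Put $Z_{l}=\Lie^{l}Z$. Apply $\partial_{t}^{l}$ to Eq.\,(\ref{EL}) and contract
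with $Z_{l}$. The result is
\begin{equation}
\sqrt{-g}\,Q(Z_{l})=Z_{l}\cdot\mathbf{E}'[Z_{l-1}]+\text{remainder},
\end{equation}
where $\mathbf{E}'$ is the linearization of $\mathbf{E}$ at $\varphi$. By the
chain rule, each term of the remainder is $Z_{l}$ times at least two further
factors. Those from $\mathbf{E}$ are $Z_{i}$ with $i\le l-2$, differentiated at
most twice. Those from the fluxes are undifferentiated $Z_{i}$ with $i\le l-1$.
No factor contains more than $l$ derivatives of $Z$.

Being a second variation, $\mathbf{E}'$ is formally self-adjoint. There is thus
a symmetric bilinear density $\mathbf{B}$, of first order in each argument,
such that up to a divergence
\begin{equation}
Z_{l}\cdot\mathbf{E}'[Z_{l-1}]=\mathbf{B}(Z_{l},Z_{l-1})
=\tfrac12\partial_{t}\big[\mathbf{B}(Z_{l-1},Z_{l-1})\big]
-\tfrac12(\partial_{t}\mathbf{B})(Z_{l-1},Z_{l-1}).
\end{equation}
The first term on the right is the divergence of
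$\tfrac12\beta^{\mu}\mathbf{B}(Z_{l-1},Z_{l-1})$. The second is cubic in $Z$,
because the Lie derivatives of the coefficients of $\mathbf{B}$ and of the
connection are linear in $Z$, $\nabla Z$ and $\nabla^{2}Z$. We include it in
the remainder. All these expressions are tensorial and gauge invariant, so they
do not depend on the local choices made above.

Every term of the remainder with coefficient $1/G$ or $1/e^{2}$ contains at
least one factor built from $X$. The reason is that the gravitational part of
Eq.\,(\ref{lag}) does not contain $A$, and the Maxwell part is quadratic in $A$.
For $2\le l\le N$ and $\epsilon\le1$ we therefore have
\begin{equation}
\big|Q(Z_{l})-\nabla_{\mu}W_{l}^{\mu}\big|\le
C_{N}\Big[\|Z\|_{N}+\big(G^{-1}+e^{-2}\big)\|X\|_{N}\Big]\|Z\|_{N}^{2},
\end{equation}
with $W_{l}^{\mu}$ a correction. The bracket is at most a constant times
$\epsilon$. Moreover $Z_{l}=T^{-l}(u\cdot\nabla)^{l}Z+O_{l-1}$, so $Q(Z_{l})$ is
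equivalent to the symbol $\Omega^{2l}Q$. This proves Eq.\,(\ref{R3}).

For system (II) only the Maxwell component of Eq.\,(\ref{EL}) is available, and
we contract it with $V_{l}$. The block of $\mathbf{E}'$ that acts on $V_{l-1}$ is
self-adjoint and is treated as above. The block that acts on $X_{l-1}$ gives two
contributions. The one from the Maxwell term is bounded by
$C_{N}e^{-2}\|F\|_{1}\|Z\|_{N}^{2}$. The one from the pressure is bounded by
$C|Z_{l}||Z_{l-1}|$, with $C$ independent of $l$. Hence, for every $\delta>0$,
\begin{equation}
\Omega^{2l}Q_{e}\preceq\delta\,\Omega^{2l}+C\delta^{-1}\Omega^{2l-2}
\qquad(2\le l\le N).\label{R3e}
\end{equation}

\section{dissipation of plane waves\label{app:waves}}

We show that $Q>0$ on the nonzero solutions of Eq.\,(\ref{Wa}) and of
Eq.\,(\ref{Wb}).

For $k=0$, Eq.\,(\ref{Wa}) says that the expressions (\ref{euler}) vanish. Then
$Z$ is determined by $\sigma$, $\theta$ and $V_{\perp}$, and the claim is (H1).
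For $k\ne0$, Eq.\,(\ref{Wa}) gives $\chi Z=\cD Y$, and so
$\cM Y=\chi\,\cE Z=0$. By (H3) we get $Y=0$, and then $\chi=0$.

In both problems we may thus assume that $k$ is null and nonzero and that
$Y=0$. We take $\bk$ along the $x$ axis. The equations and the form $Q$ split
according to helicity.

A null plane wave in the de Donder and Lorenz gauges is a sum of a transverse
traceless $X$, a transverse $V$ and a term $\cD\psi$. Its helicity zero part is
therefore of the form $\cD\psi$. It obeys $\cM\psi=0$ in the first problem and
$\cE_{1}\cD\psi=0$ in the second, and it vanishes by (H3) and (H2)
respectively. The helicity two part is a pure shear, for which
$Q=2\eta|\sigma|^{2}/T$.

For helicity one it suffices to consider the polarization along $y$. Write $b$,
$V$, $q$, $j$ for the $y$ components and put $z=\ii\omega$. The condition $Y=0$
is $zb=2\partial_{x}\sigma_{xy}$, so that $|b|=2|\sigma_{xy}|$ and
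\begin{equation}
Q=\frac{1}{T}\re\big[\bar b\,(\eta b-q)\big]-\re(\bar Vj).
\end{equation}

In problem (\ref{Wb}) the momentum equation is $q=\eta b$. Hence
$b=-q_{2}V/(q_{1}-\eta)$ and $Q=\lambda_{\infty}|V|^{2}$.

In problem (\ref{Wa}) it is $wb+nTV=z(\eta b-q)$. Hence
\begin{equation}
b=-\frac{nT+q_{2}z}{w+(q_{1}-\eta)z}\,V,\qquad
Q=-\re\Big\{\bar V\Big[\Big(j_{1}+\frac{n}{z}\Big)b+j_{2}V\Big]\Big\}.
\end{equation}
The definition in (H1) gives
$\lambda=-j_{2}+(nTj_{1}+nq_{2})/w-n^{2}Tq_{1}/w^{2}$. Using this, one finds
\begin{equation}
Q=\frac{w^{2}\lambda+\eta n^{2}T+(q_{1}-\eta)^{2}\omega^{2}\lambda_{\infty}}
{w^{2}+(q_{1}-\eta)^{2}\omega^{2}}\,|V|^{2}.
\end{equation}
In both problems $Q>0$ unless $V=0$, in which case $b$ and $\sigma_{xy}$ vanish
as well.

\section{symbols and sums of squares\label{app:sos}}

The symbols of real standard forms are covariant under $O(3)$ and satisfy
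$B(-k)=\overline{B(k)}$. Conversely, any Hermitian symbol of degree at most $2N$
with these properties comes from a standard form with at most $N$ derivatives
on each factor. To obtain it, split each monomial between the two factors, take
the real part and average over $O(3)$. The averaged coefficients are invariant
tensors, which are built from $u$ and $h$.

\emph{Forms with the same symbol.} Consider a standard form with zero symbol,
having at most $N$ derivatives on one factor and $N+1$ on the other. Suppose
first that the coefficients are constant and space-time is flat. By moving one
derivative at a time between the factors, each term
$\partial^{a}Z_{I}\,\partial^{a'}Z_{J}$ can be reduced, up to sign, to a fixed
representative that depends only on $\{I,J\}$ and on the multi-index $a+a'$.
The currents needed contain at most $N$ derivatives on each factor. Terms with
$I=J$ and odd total order are equivalent to their own negatives, so they are
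divergences. The coefficients of the remaining representatives are, up to
nonzero factors, those of the symbol, and they vanish.

The form is thus a divergence. Its current can be chosen to depend linearly on
the coefficients and can be averaged over $O(3)$. When variable coefficients and
covariant derivatives are restored, each additional term contains a gradient of
a coefficient or a curvature factor. These terms are bounded by
$C_{N}\epsilon\|Z\|_{N}^{2}$, after one more integration by parts in the
curvature terms that contain $\nabla^{N+1}Z$. Hence the form is $\simeq0$.

\emph{Sums of squares.} Let $\mathbf{m}$ be the column of the monomials in
$\ii k$ up to a given degree, tensored with the identity matrix. A sum of
squares is a symbol $\mathbf{m}^{*}U\mathbf{m}$ with $U\ge0$, and we require $U$
to be smooth in the state. Taking the real part of $U$ and averaging over
$O(3)$ preserve its positivity. They also preserve the symbol, if it has the two
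symmetries stated above. The symbol then belongs to a pointwise non-negative
standard form, so it is $\succeq0$.

\emph{Positivity on a ball.} We use the theorem of Scherer and Hol \cite{SH} in
the following case. Let $\varrho$ be a positive multiple of the squared
Euclidean norm. A real symmetric matrix polynomial that is positive definite on
the ball $\varrho\le1$ equals $\Sigma_{0}+(1-\varrho)\Sigma_{1}$, where
$\Sigma_{0}$ and $\Sigma_{1}$ are sums of squares. The Hermitian version follows
by representing $\Phi_{1}+\ii\Phi_{2}$ by the real matrix
$\left(\begin{smallmatrix}\Phi_{1}&-\Phi_{2}\\ \Phi_{2}&\Phi_{1}\end{smallmatrix}\right)$.

Now let $\Phi$ have bounded degree, depend smoothly on the state, and be
positive definite on the ball for all states in $\cK$. Let $\Phi^{0}$ be its
value at one state, and let $\mathbf{m}$ contain the monomials up to the degree
of $\Phi$. For small $c>0$ the theorem applies to
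$\Phi^{0}-2c\,\mathbf{m}^{*}\mathbf{m}$. At nearby states
$\Phi-\Phi^{0}=\mathbf{m}^{*}U\mathbf{m}$ with $U$ smooth and $U+c\ge0$. Also
$\mathbf{m}^{*}\mathbf{m}-1$ is a sum of squares. Adding these decompositions and
using a finite partition of unity on $\cK$, we obtain
\begin{equation}
\Phi=c+\Sigma_{0}+(1-\varrho)\Sigma_{1},\label{ball}
\end{equation}
with a constant $c>0$ and sums of squares that are smooth in the state and of
bounded degree. By averaging, they may be taken to have the symmetries of
$\Phi$.

If $\Phi$ is positive definite only on the sphere $\varrho=1$, then
$\Phi+C(1-\varrho)$ is positive definite on the ball for large $C$. In that case
\begin{equation}
\Phi=c+\Sigma_{0}+(1-\varrho)H,\qquad H=\Sigma_{1}-C.\label{sphere}
\end{equation}

\begin{thebibliography}{99}
\bibitem{HL}W. A. Hiscock and L. Lindblom, Phys. Rev. D \textbf{31}, 725 (1985).
\bibitem{IS}W. Israel and J. M. Stewart, Ann. Phys. (N.Y.) \textbf{118}, 341 (1979).
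\bibitem{SGG}A. Sandoval-Villalbazo, A. L. Garc\'ia-Perciante and
L. S. Garc\'ia-Col\'in, Gen. Rel. Grav. \textbf{39}, 1287 (2007). [gr-qc/0601042]
\bibitem{FT}H. Freist\"uhler and B. Temple, Proc. R. Soc. A \textbf{470}, 20140055 (2014).
\bibitem{BDN}F. S. Bemfica, M. M. Disconzi and J. Noronha, Phys. Rev. D \textbf{98},
104064 (2018); Phys. Rev. X \textbf{12}, 021044 (2022). [arXiv:2009.11388]
\bibitem{K}P. Kovtun, JHEP \textbf{10}, 034 (2019); R. E. Hoult and P. Kovtun,
JHEP \textbf{06}, 067 (2020).
\bibitem{A}J. Armas, ``Stable and causal frames for BDNK hydrodynamics'' (2026).
[arXiv:2610.28984]
\bibitem{GAH}L. Gavassino, M. Antonelli and B. Haskell, Phys. Rev. D \textbf{102},
043018 (2020).
\bibitem{B}S. Bhattacharyya, JHEP \textbf{08}, 165 (2014). [arXiv:1312.0220]
\bibitem{GASN}L. Gavassino, N. Abboud, E. Speranza and J. Noronha, Phys. Rev. D
\textbf{109}, 085013 (2024). [arXiv:2401.13852]
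\bibitem{PW}H. K. Pillai and J. C. Willems, SIAM J. Control Optim. \textbf{40}, 1406 (2002).
\bibitem{HLR}F. M. Haehl, R. Loganayagam and M. Rangamani, JHEP \textbf{05}, 060 (2015).
\bibitem{Tay}M. E. Taylor, \textit{Pseudodifferential Operators and Nonlinear PDE}
(Birkh\"auser, Boston, 1991), Chap. 5.
\bibitem{Ler}J. Leray, \textit{Hyperbolic Differential Equations} (Institute for
Advanced Study, Princeton, 1953).
\bibitem{HLP}G. H. Hardy, J. E. Littlewood and G. P\'olya, \textit{Inequalities}
(Cambridge University Press, Cambridge, 1952), Sect. 2.24.
\bibitem{LN}J. B. Lasserre and T. Netzer, Math. Z. \textbf{256}, 99 (2007).
\bibitem{JK}A. Jain and P. Kovtun, JHEP \textbf{01}, 162 (2024). [arXiv:2309.00511]
\bibitem{Haw}S. W. Hawking, Astrophys. J. \textbf{145}, 544 (1966).
\bibitem{Fr}J. L. Friedman, Commun. Math. Phys. \textbf{62}, 247 (1978).
\bibitem{SH}C. W. Scherer and C. W. J. Hol, Math. Program. \textbf{107}, 189 (2006).
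\end{thebibliography}
\end{document}
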